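\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Transfers and automorphisms]{Transfers and the action of automorphisms on the cohomology of finite $p$--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martino and Priddy asked whether every irreducible $\F_p[\Out(P)]$--module appears in the mod $p$ cohomology of a finite $p$--group $P$ with the largest possible rate of growth, the rank of $P$. Kuhn proved a strong form of this for odd $p$, using the structure theory of unstable modules over the Steenrod algebra. We give a short proof of his theorem from the double coset formula and Dedekind's lemma on independence of characters.

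The same argument answers the question for all $2$--groups. Applied to the known formula for the layers of the nilpotent filtration, it also recovers Kuhn's theorem on those layers.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $P$ a finite $p$--group, and $H^*(P)$ its cohomology with coefficients in $\F_p$. This is a graded module for the outer automorphism group $\Out(P)$. If $e_S\in\F_p[\Out(P)]$ is a primitive idempotent belonging to an irreducible module $S$, then $e_SH^*(P)$ records the multiplicity of $S$ in each degree, and its Krull dimension measures how fast these multiplicities grow.

By a theorem of D.~Quillen \cite{Q}, $H^*(P)$ has Krull dimension $\rk(P)$, the largest rank of an elementary abelian subgroup. J.~Martino and S.~Priddy \cite{MP} asked whether each $S$ attains this bound.

\medskip
\noindent{\bf Conjecture A} \ For every $P$ and $S$, $\dim e_SH^*(P)=\rk(P)$.
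\medskip

N.~Kuhn \cite{K1} proved that for odd $p$ the bound is attained even in Quillen's approximation to $H^*(P)$. For $p=2$ he reduced Conjecture A to a further conjecture, and verified it for many groups, among them those of order at most $128$.

We prove Kuhn's theorem without Steenrod operations, by writing down the required classes. Take a maximal elementary abelian subgroup $V$ and its centralizer $Q$. The classes are transfers $y=\tr_Q^P(ux)$, in which $u$ is an Evens norm from $V$ chosen to kill the unwanted terms of the double coset formula. When an element of $\F_p[\Out(P)]$ is applied to $y$, the surviving terms express the result through an element of $\F_p[GL(V)]$ acting on a polynomial. By Dedekind's lemma, a nonzero operator of this kind has an image of full dimension.

The choice $x=1$ gives the odd prime theorem. Allowing $x$ to be a comodule primitive gives Conjecture A at every prime. We know of no earlier proof of the conjecture for all $2$--groups.

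\section{Main results}

\subsection{Notation}
Put $G=\Out(P)$. The letters $U,V$ denote elementary abelian subgroups of $P$, and `maximal' means maximal among these. Following \cite{K1}, $\Aut(P,V)$ and $\Aut_0(P,V)$ are the setwise and pointwise stabilizers of $V$ in $\Aut(P)$, with images $\Out(P,V)$ and $\Out_0(P,V)$ in $G$. We abbreviate
$$G_V=\Out_0(P,V).$$
An isomorphism of groups $\alpha$ acts on cohomology by $\alpha x=(\alpha^{-1})^*x$.

The letter $S$ always denotes an irreducible $\F_p[G]$--module. It \emph{occurs} in a module $N$ if it is a composition factor, that is, if $e_SN\neq0$.

For a nonzero graded vector space $X$ of finite type, $\dim X$ is the infimum of the $s\ge0$ with $\sum_{i\le n}\dim_{\F_p}X^i=O(n^s)$. We set $\dim 0=\max\emptyset=-\infty$. For finitely generated graded modules over a finitely generated connected graded commutative algebra, this is the Krull dimension, so it agrees with the dimension used in \cite{K1}.

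Multiplication $m:V\times C_P(V)\ra C_P(V)$ is a homomorphism. We write
$$M^d(V)=\{x\in H^d(C_P(V)) \mid m^*x=1\otimes x\}$$
for the \emph{primitives}, called $P_VH^d(C_P(V))$ in \cite{K1}. Note that $M^0(V)=\F_p$.

\subsection{Quillen's approximation}
Let $\HH^*(P)$ be the ring of families $(x_V)\in\prod_VH^*(V)$ that are compatible with inclusions and with conjugation in $P$. Restriction gives a $G$--map $H^*(P)\ra\HH^*(P)$. The next two statements are Theorems 2.1 and 2.3 of \cite{K1}.

\begin{thm}[Kuhn]\label{formula thm}
For every $S$,
$$\dim e_S\HH^*(P)=\max\{\rk(V)\mid S\text{ occurs in }\F_p[G/G_V]\}.$$
The maximum is unchanged if $V$ is required to be maximal. In particular, $e_S\HH^*(P)$ is nonzero exactly when $S$ occurs in $\F_p[G/G_V]$ for a maximal $V$.
\end{thm}

\begin{thm}[Kuhn]\label{odd thm}
If $\Out_0(C_P(V),V)$ is a $p$--group, then so is $G_V$. Both are $p$--groups when $p$ is odd and $V$ is maximal. For odd $p$ and every $S$,
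$$\dim e_S\HH^*(P)=\dim e_SH^*(P)=\rk(P).$$
\end{thm}

\subsection{The conjecture at all primes}
Kuhn points out that $e_S\HH^*(P)$ can vanish when $p=2$, as it does for the quaternion group of order $8$. Nilpotent classes make up the difference.

\begin{thm}\label{all thm}
Conjecture A holds for every finite $p$--group and every prime $p$.
\end{thm}

\subsection{The nilpotent filtration}
Let $\bar R_dH^*(P)$ be the nilclosure of the desuspended $d$th layer of the nilpotent filtration of $H^*(P)$. Let $\A^C(P)$ be the set of those $V$ that contain all central elements of order $p$ in $P$. The following is Theorem 2.8 of \cite{K1}, with a simpler module in part (d).

\begin{thm}[Kuhn]\label{layer thm}
For each $S$ and $d$ there is a subset $\supp_d(S)$ of $\A^C(P)$ satisfying these four conditions.
\begin{itemize}
\item[(a)] It is stable under $\Aut(P)$.
\item[(b)] If it contains $V$, if $V<U$, and if restriction $M^d(V)\ra H^d(C_P(U))$ is injective, then it contains $U$.
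\item[(c)] $\dim e_S\bar R_dH^*(P)=\max\{\rk(V)\mid V\in\supp_d(S)\}$. In particular, the summand is zero exactly when the set is empty.
\item[(d)] It contains a maximal $V$ exactly when $S$ occurs in $\Ind_{G_V}^GM^d(V)$.
\end{itemize}
Moreover, with $W=N_P(V)/C_P(V)$, the module in {\rm(d)} is isomorphic to
\begin{equation}\label{kuhn module}
\Ind_{\Out(P,V)}^{G}\Big(\big[\F_p[\Aut(P,V)/\Aut_0(P,V)]\otimes M^d(V)\big]^{W}\Big).
\end{equation}
\end{thm}

\subsection{Organization of the paper}
Earlier work is discussed in \S\ref{previous}. The main argument occupies \S\ref{transfers}, and \S\ref{odd section} deduces Theorems \ref{formula thm} and \ref{odd thm} from it. The two remaining sections are independent of each other: \S\ref{all section} proves Theorem \ref{all thm}, and \S\ref{layer section} proves Theorem \ref{layer thm}. No result of \cite{K1} is assumed.

\section{Previous results}\label{previous}

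That every $S$ occurs in $H^*(P)$ was proved by T.~Diethelm and U.~Stammbach \cite{DS}. Other proofs are due to J.~Harris and Kuhn \cite{HK} and to P.~Symonds \cite{Sy}. We need this fact only for Theorem \ref{all thm}, and we include a proof, for which we claim no originality.

The closest work is \cite{K1}, which proves Theorem \ref{formula thm} twice. One proof uses the description of unstable modules modulo nilpotents as functors \cite{HLS}. The other uses a formula for $\bar R_dH^*(P)$, later published in \cite{K2}. To return from $\HH^*(P)$ to $H^*(P)$, both rely on finiteness properties of the nilpotent filtration and of nilclosure. Proposition \ref{transfer prop} below replaces all of this in the proof of Theorems \ref{formula thm} and \ref{odd thm}.

Several ideas are taken from \cite{K1}: the roles of $G_V$, of the top Dickson invariant and of the primitives, and the appeal to J.~Thompson's results on coprime automorphisms. In \S\ref{layer section} we also use Kuhn's definition of the support, his extension by zero, and the formula from \cite{K2}, which is the starting point of his proof as well.

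The other tools are classical. Norms and transfers are used to isolate an elementary abelian subgroup in proofs of Quillen's stratification theorem, see \cite{E}, and J.~Carlson \cite{C} studied transfers from centralizers in connection with depth. Taking leading terms under $m^*$ is the method of C.~Broto and H.-W.~Henn \cite{BH}. Our use of Dedekind's lemma is a form of the Galois theory argument that finds the regular representation in a symmetric algebra \cite[p.~45]{A}.

We do not address the auxiliary Conjectures B and C of \cite{K1}, which turn out not to be needed (Remark \ref{why}). Nor do we address the refinement of Conjecture A in \cite{MP} to the double Burnside ring.

\section{Transfers and growth}\label{transfers}

Fix $V$, and put $Q=C_P(V)$ and $q=|Q:V|$. Write $\iota_t$ for conjugation by $t\in P$. The group
$$\Gamma=\Aut(P,V)/\{\iota_t\mid t\in Q\}$$
acts on $H^*(V)$, $H^*(Q)$ and $M^d(V)$. It has homomorphisms $\gamma\mapsto\gamma|_V$ to $GL(V)$ and $\gamma\mapsto\bar\gamma$ to $G$. An inner automorphism fixes $V$ pointwise exactly when it comes from $Q$. Hence the second homomorphism maps the kernel of the first isomorphically onto $G_V$, and we identify these two groups.

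\subsection{Dedekind's lemma}
Let $S^*(V)\subset H^*(V)$ be the polynomial algebra generated by the Bocksteins of the classes of degree one. Let $c_V$ be the product of the Bocksteins of all nonzero elements of $H^1(V)$. It is nonzero and $GL(V)$--invariant, and it restricts to zero on every proper subgroup of $V$. Since $q$ is a power of $p$,
$$I_V=\{(c_Vh)^q\mid h\in S^*(V)\}$$
is a graded $GL(V)$--submodule of $H^*(V)$.

\begin{lem}\label{dedekind}
If $0\ne\theta\in\F_p[GL(V)]$, then $\dim\theta I_V=\rk(V)$.
\end{lem}

\begin{proof}
Distinct automorphisms of an integral domain are linearly independent, by Dedekind's lemma. So $\theta h\neq0$ for some homogeneous $h\in S^*(V)$. For every $b$ in $D=S^*(V)^{GL(V)}$ we have $\theta\big((c_Vbh)^q\big)=(c_Vb\,\theta h)^q$. Thus $\theta I_V$ contains a copy of $D$, with degrees rescaled and shifted. As $S^*(V)$ is finite over $D$, both have dimension $\rk(V)$.
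\end{proof}

\begin{lem}\label{growth lemma}
Let $E\subset H^d(Q)$ be a $\Gamma$--submodule, $X$ a graded $\F_p[G]$--module of finite type, and $\rho:X\ra H^*(V)\otimes H^d(Q)$ a homogeneous linear map. Suppose that for each homogeneous $f\in I_V$ and each $x\in E$ there is a $y\in X$ with
\begin{equation}\label{key}
\rho(gy)=\sum_{\gamma\in\Gamma,\ \bar\gamma=g}\gamma f\otimes\gamma x\qquad\text{for all }g\in G.
\end{equation}
If $S$ occurs in $\Ind_{G_V}^GE$, then $\dim\rho(ge_SX)=\rk(V)$ for some $g\in G$. In particular, $\dim e_SX\ge\rk(V)$.
\end{lem}

\begin{proof}
The induced module is the direct sum of the translates of $1\otimes E$, and $e_S$ acts on it nontrivially. So there are $g,g'\in G$ and $x\in E$ such that $a=ge_Sg'$ takes $1\otimes x$ to an element with nonzero component in $1\otimes E$. Writing $a=\sum_{b\in G}a_bb$, this component is $\sum_{b\in G_V}a_b\,bx$. Choose a linear form $\varphi$ on $H^d(Q)$ that is nonzero on it, and put
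$$\theta=\sum_{\gamma\in\Gamma}a_{\bar\gamma}\,\varphi(\gamma x)\,\gamma|_V\ \in\ \F_p[GL(V)].$$
The coefficient of the identity in $\theta$ is $\varphi(\sum_{b\in G_V}a_b\,bx)$, so $\theta\ne0$. By \eqref{key}, $(1\otimes\varphi)\rho(ay)=\theta f$. Hence $(1\otimes\varphi)\rho(ge_SX)$ contains $\theta I_V$, and Lemma \ref{dedekind} applies.
\end{proof}

\subsection{The classes}
We use the double coset formulas for the transfer and the Evens norm \cite[\S4.2, \S6.1]{E}. For subgroups $K,L$ of $P$ and $z\in H^*(K)$, the first is
$$\res_L\tr_K^Pz=\sum_{t\in L\backslash P/K}\tr_{L\cap\iota_tK}^L\res_{L\cap\iota_tK}(\iota_tz).$$
Because $V$ is central in $Q$, the second says that for $K\le Q$ and $h\in H^{2i}(V)$,
$$\res_KN_V^Q(h)=N_{K\cap V}^K(\res_{K\cap V}h)^{|Q:KV|}.$$
So if $f=(c_Vh)^q\in I_V$ is homogeneous, the class $u=N_V^Q(c_Vh)$ satisfies
\begin{equation}\label{norm}
\res_Vu=f,\qquad\res_Ku=0\ \text{ whenever $K\le Q$ does not contain $V$}.
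\end{equation}

\begin{prop}\label{transfer prop}
Suppose that $V$ is maximal and $S$ occurs in $\Ind_{G_V}^GM^d(V)$. Then $\dim e_SH^*(P)\ge\rk(V)$. If $d=0$, then also $\dim e_S\HH^*(P)\geq\rk(V)$.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{growth lemma} for $X=H^*(P)$ and $E=M^d(V)$, with $\rho$ the component of $m^*\res_Q$ in $H^*(V)\otimes H^d(Q)$. Given $f$ and $x$, take $u$ as in \eqref{norm} and put
$$y=\tr_Q^P(ux).$$
If $\alpha\in\Aut(P)$ represents $g$, then $gy=\tr_{\alpha Q}^P(\alpha(ux))$. So $\res_Q(gy)$ is the sum over $t\in Q\backslash P/\alpha Q$ of the terms
$$\tr_{Q\cap\sigma Q}^Q\res_{Q\cap\sigma Q}(\sigma u\cdot\sigma x),\qquad\sigma=\iota_t\alpha.$$
By \eqref{norm}, such a term vanishes unless $\sigma V\le Q$. In that case $V\cdot\sigma V$ is elementary abelian, so maximality gives $\sigma V=V$. Then $\sigma Q=Q$, and the double coset of $t$ is $Qt$. The remaining terms therefore correspond bijectively to the $\gamma\in\Gamma$ with $\bar\gamma=g$, and
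$$\res_Q(gy)=\sum_{\bar\gamma=g}\gamma u\cdot\gamma x.$$
Now $m^*(\gamma x)=1\otimes\gamma x$, while $m^*(\gamma u)\equiv\gamma f\otimes1$ modulo $H^*(V)\otimes H^{>0}(Q)$. This gives \eqref{key}.

When $d=0$, the map $\rho$ is restriction to $V$, which factors through $\HH^*(P)$. The images of the classes $y$ then verify the hypothesis for $X=\HH^*(P)$.
\end{proof}

\section{Proof of Theorems \ref{formula thm} and \ref{odd thm}}\label{odd section}

\begin{proof}[Proof of Theorem \ref{formula thm}]
Suppose $S$ occurs in $\F_p[G/G_V]$, and choose a maximal $U\ge V$. Since $G_U\le G_V$, it also occurs in $\F_p[G/G_U]$. Proposition \ref{transfer prop} with $d=0$ gives $\dim e_S\HH^*(P)\ge\rk(U)\geq\rk(V)$.

For the opposite inequality, the projection $\HH^*(P)\ra H^*(V)$ is $G_V$--invariant. By Frobenius reciprocity, these projections give an embedding of $G$--modules
$$\HH^*(P)\hookrightarrow\bigoplus_V\F_p[G/G_V]\otimes H^*(V),$$
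with $G$ acting trivially on each $H^*(V)$. Apply $e_S$.
\end{proof}

The group theory we need consists of standard consequences of Thompson's work \cite[Thms.~5.3.4, 5.3.10]{G}. The proofs are short enough to recall.

\begin{lem}\label{coprime}
An automorphism $\alpha$ of $P$ of order prime to $p$ is the identity in each of the following cases.
\begin{itemize}
\item[(a)] It is trivial on a normal subgroup and on the corresponding quotient.
\item[(b)] It is trivial on $C_P(V)$ for some $V$.
\item[(c)] It is trivial on a maximal $V$, and $p$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
Put $z_t=t^{-1}\alpha(t)$ for $t\in P$. We use two observations.
\begin{itemize}
\item[(i)] If $\alpha$ fixes $z_t$, then $\alpha^n(t)=tz_t^n$ for all $n$, so $z_t=1$ by coprimality.
\item[(ii)] If $t$ normalizes a subgroup $F$ fixed pointwise by $\alpha$, then $t$ and $\alpha(t)$ act in the same way on $F$, so $z_t$ centralizes $F$.
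\end{itemize}
Case (a) follows from (i).

In case (b), let $F$ be the subgroup of fixed points. For $t\in N_P(F)$, (ii) gives $z_t\in C_P(F)\le C_P(V)\le F$, so $t\in F$ by (i). A self-normalizing subgroup of a $p$--group is the whole group, so $F=P$.

In case (c), suppose $\alpha\ne1$. By (b), there is a minimal $\alpha$--invariant subgroup $R\le C_P(V)$ on which $\alpha$ is nontrivial. The $z_t$ with $t\in R$ generate an invariant subgroup, which equals $R$ by (i) and minimality. The Frattini subgroup $\Phi(R)$ is fixed pointwise, so it is central in $R$ by (ii). Hence $R$ has class at most two and $[s,t]^p=[s^p,t]=1$ for $s,t\in R$. As $p$ is odd, $t\mapsto t^p$ is a homomorphism $R\ra\Phi(R)$, and so $z_t^p=t^{-p}\alpha(t^p)=1$. Since $z_t$ centralizes the maximal subgroup $V$, it lies in $V$. Now (i) gives $z_t=1$ for all $t\in R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd thm}]
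By Lemma \ref{coprime}(b), the kernel of the restriction $\Aut_0(P,V)\ra\Aut_0(C_P(V),V)$ is a $p$--group. This gives the first assertion. The second is Lemma \ref{coprime}(c), applied to $P$ and to $C_P(V)$.

Now let $p$ be odd and $\rk(V)=\rk(P)$. The $p$--group $G_V$ fixes a nonzero vector in $S$, so $S$ is a quotient of $\F_p[G/G_V]$. By Proposition \ref{transfer prop} with $d=0$, both dimensions are at least $\rk(P)$. The upper bounds come from Theorem \ref{formula thm} and from Quillen's theorem $\dim H^*(P)=\rk(P)$.
\end{proof}

\section{Proof of Theorem \ref{all thm}}\label{all section}

Call a module over a finite group $A$ \emph{full} if every irreducible $\F_p[A]$--module occurs in it. Equivalently, its annihilator in $\F_p[A]$ is nilpotent. So a full module remains full on restriction to a subgroup. It also remains full on pullback along a homomorphism whose kernel is a $p$--group, because a normal $p$--subgroup acts trivially on irreducible modules.

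\begin{prop}[Diethelm--Stammbach]\label{ds}
For every finite $p$--group $K$, the $\Aut(K)$--module $H^*(K)$ is full.
\end{prop}

\begin{proof}
Induct on $|K|$, the trivial group being clear. Let $C$ be the largest central elementary abelian subgroup of $K$. The group $\Aut(K)$ acts on the Lyndon--Hochschild--Serre spectral sequence with $E_2=H^*(K/C)\otimes H^*(C)$. Its action on $E_2$ factors through $B=\Aut(K/C)\times GL(C)$, and the kernel of $\Aut(K)\ra B$ is a $p$--group by Lemma \ref{coprime}(a).

Let $L\subset H^*(C)$ be the image of restriction from $K$. It contains $I_C$ by \eqref{norm}, so $\F_p[GL(C)]$ acts faithfully on it by Lemma \ref{dedekind}. Hence, for any $\Aut(K/C)$--module $N$, the modules $N\otimes L$ and $N\otimes H^*(C)$ have the same annihilator in $\F_p[B]$, namely $\Ann(N)\otimes\F_p[GL(C)]$. For $N=H^*(K/C)$ this ideal is nilpotent by induction. So $E_2$ is full for $B$, and therefore for $\Aut(K)$.

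Given a primitive idempotent $e\in\F_p[\Aut(K)]$, choose the least $n$ for which $eE_2^{n,*}\ne0$. By the equality of annihilators, $e(H^n(K/C)\otimes L)\ne0$. This space consists of permanent cycles. None of its nonzero elements is hit by a differential, since differentials commute with $e$ and $eE_2^{i,*}=0$ for $i<n$. Thus $eH^*(K)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all thm}]
Choose $V$ of rank $\rk(P)$ and put $Q=C_P(V)$. By Proposition \ref{ds} and Lemma \ref{coprime}(b), $H^*(Q)$ is full for $\Aut_0(P,V)$, and hence for its quotient $G_V$.

Let $T$ be an irreducible $G_V$--submodule of $S$, with primitive idempotent $e_T\in\F_p[G_V]$. Choose the least $d$ with $e_TH^d(Q)\ne0$. The map $m^*$ is $G_V$--equivariant, and $G_V$ acts trivially on $H^*(V)$. Therefore
$$m^*\big(e_TH^d(Q)\big)\subset\bigoplus_iH^i(V)\otimes e_TH^{d-i}(Q)=H^0(V)\otimes e_TH^d(Q).$$
Restricting to $1\times Q$ shows that $m^*x=1\otimes x$ for all $x\in e_TH^d(Q)$. So $T$ occurs in $M^d(V)$.

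Induction is exact and $S$ is a quotient of $\Ind_{G_V}^GT$, so $S$ occurs in $\Ind_{G_V}^GM^d(V)$. Proposition \ref{transfer prop} gives $\dim e_SH^*(P)\ge\rk(P)$, and Quillen's theorem gives equality.
\end{proof}

\section{Proof of Theorem \ref{layer thm}}\label{layer section}

We use the following description of $X=\bar R_dH^*(P)$ \cite[Thm.~2.5]{K2}. It is naturally isomorphic to the space of $P$--invariant families
$$(y_V)\in\prod_{V\in\A^C(P)}H^*(V)\otimes M^d(V)$$
such that, for each proper inclusion $V<U$,
\begin{equation}\label{compatible}
(1\otimes\res)(y_V)=(\res\otimes1)(y_U)\quad\text{in }H^*(V)\otimes H^d(C_P(U)).
\end{equation}
Automorphisms act by $(\alpha y)_{\alpha V}=\alpha(y_V)$. Define
$$\supp_d(S)=\{V\in\A^C(P)\mid(gy)_V\ne0\text{ for some }g\in G\text{ and }y\in e_SX\}.$$
Let $E_V\subset M^d(V)$ consist of the classes that restrict to zero on $C_P(U)$ for all $U$ properly containing $V$. This is a $\Gamma$--submodule, and it equals $M^d(V)$ when $V$ is maximal.

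\begin{lem}\label{support lemma}
Let $V\in\A^C(P)$. If $S$ occurs in $\Ind_{G_V}^GE_V$, then $V\in\supp_d(S)$ and $\dim e_SX\ge\rk(V)$. Conversely, $S$ occurs in $\Ind_{G_V}^GE_V$ whenever $V$ is a maximal member of $\supp_d(S)$.
\end{lem}

\begin{proof}
For homogeneous $f\in I_V$ and $x\in E_V$, define a $P$--invariant family $y$ by
$$y_U=\sum_{t\in P/C_P(V),\ \iota_tV=U}\iota_tf\otimes\iota_tx.$$
Both sides of each equation \eqref{compatible} vanish, the left because $x\in E_V$ and the right because $c_V$ divides $f$. So $y\in X$. It satisfies \eqref{key} when $\rho$ is the projection to the $V$--component, and Lemma \ref{growth lemma} gives the first statement.

Conversely, let $V$ be maximal in $\supp_d(S)$. For $y\in e_SX$ and $g\in G$, all components $(gy)_U$ with $U$ properly containing $V$ vanish. So $(gy)_V\in H^*(V)\otimes E_V$ by \eqref{compatible}. Projection to the $V$--component is thus a $G_V$--map $\F_p[G]e_SX\ra H^*(V)\otimes E_V$. Its adjoint
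$$\F_p[G]e_SX\ra\Ind_{G_V}^G\big(H^*(V)\otimes E_V\big)$$
is nonzero, so $e_S$ acts nontrivially on the target. The target is a sum of copies of $\Ind_{G_V}^GE_V$, since $G_V$ acts trivially on $H^*(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer thm}]
Part (a) holds by definition, and (b) follows from \eqref{compatible}. The space $e_SX$ embeds in the product of the $H^*(V)\otimes M^d(V)$ with $V\in\supp_d(S)$, which gives the upper bound in (c). Lemma \ref{support lemma}, applied to a member of largest rank, gives the lower bound. Applied to a maximal $V$, it gives (d).

Finally, $W$ is a normal subgroup of $\Gamma$ with $W\cap G_V=1$ and $\Gamma/W=\Out(P,V)$. The module in square brackets in \eqref{kuhn module} is $\F_p[\Gamma/G_V]\otimes M^d(V)$. It is isomorphic to the module of $G_V$--equivariant functions $\Gamma\ra M^d(V)$, with $\Gamma$ acting by right translation. The $W$--invariant functions are those that factor through $\Gamma/W$, and they form $\Ind_{G_V}^{\Out(P,V)}M^d(V)$. Inducing to $G$ gives the stated isomorphism.
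\end{proof}

\begin{rem}\label{why}
In \cite[\S8]{K1}, composition factors of \eqref{kuhn module} are sought in a submodule built from $M^d(V)^W$. Taking invariants is not exact, and this leads to Conjectures B and C there. The isomorphism just proved shows that every composition factor of $M^d(V)$ contributes to the full module \eqref{kuhn module}.
\end{rem}

\end{document}
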